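\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Ztwo}{\mathbb{Z}_2}
\newcommand{\venn}{\mathsf{venn}}
\newcommand{\motifs}[2]{\#\mathcal{M}(#1\to #2)}
\newcommand{\motifprob}[1]{\#\textsc{HyperMotif}(#1)}

\title{An Elementary Proof of the Fine-Grained Dichotomy\\ for Counting Hypergraph Motifs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph motif is a triple of hyperedges with a prescribed Venn diagram, which records for each of the seven regions whether it is empty. Krishnakumar and Roth (2026) classified the complexity of counting such motifs, parameterised by the rank of the host hypergraph. FPT-near-quadratic time always suffices. Assuming the Triangle and Hyperclique Hypotheses, FPT-near-linear time suffices exactly for the \emph{degenerate} diagrams, in which one hyperedge must lie inside another. Their proof uses the hypergraph homomorphism basis, Dedekind interpolation, and a coefficient computation for each of the fourteen non-degenerate diagrams.

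We give a short, self-contained proof that treats all diagrams uniformly. Both algorithms enumerate two hyperedges and count the choices for the third by inclusion--exclusion. For the lower bound, we pad two double covers of a tripartite graph with at most four extra vertices. A parity argument shows that their motif counts differ by a fixed non-zero multiple of the number of triangles. The proof needs only the Triangle Hypothesis, and the running times are single-exponential in the rank.
\end{abstract}

\section{Introduction}
Counting the occurrences of small patterns has been a basic tool of network analysis since the work of Milo et al.\ \cite{Milo} on network motifs. For networks in which an interaction can involve more than two nodes, Lee, Ko, and Shin~\cite{LKS} proposed to classify triples of hyperedges by their \emph{Venn diagram} $\V\in\{0,1\}^7$, which marks the non-empty regions formed by the three sets. Up to symmetry, connected triples have $26$ possible diagrams. We write $\motifs{\V}{G}$ for the number of triples with diagram $\V$ in a hypergraph $G$.

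\paragraph*{Known Complexity Bounds}
The exact algorithm of Lee et al.\ takes cubic time in the worst case. Algorithms that are faster in practice are due to Yin et al.\ \cite{Yin} and to Paul-Pena, Surianarayanan, Chakrabarty, and Seshadhri~\cite{PSCS}; the latter runs in linear time if both the rank and a suitable notion of degeneracy of $G$ are bounded. Krishnakumar and Roth~\cite{KR} determined, under two hardness assumptions, which diagrams can be counted in near-linear time when only the rank is bounded. Theirs is the only proof of this classification that we know of, and the purpose of the present paper is to give a simpler one.

\subsection{Our Results}
Each fixed Venn diagram $\V$ gives rise to the following problem from~\cite{KR}.

\begin{mdframed}
$\motifprob{\V}$\\
\textbf{Input:} A hypergraph $G$ with $m$ edges\\
\textbf{Parameter:} The rank $r$ of $G$, that is, the largest size of an edge\\
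\textbf{Output:} $\motifs{\V}{G}$
\end{mdframed}

A diagram is \emph{degenerate} if it forces one of the three edges to be a subset of another. We prove both halves of the main theorem of Krishnakumar and Roth~\cite[Theorems 1.1 and 1.3]{KR} in the following form.

\begin{theorem}[Main Theorem, Upper Bound]\label{thm:upper}
For every Venn diagram $\V$, there is an algorithm for $\motifprob{\V}$ with running time $2^{O(r)}\cdot\tilde O(m^2)$. For degenerate $\V$, there is one with running time $2^{O(r)}\cdot\tilde O(m)$.
\end{theorem}

\begin{theorem}[Main Theorem, Lower Bound]\label{thm:lower}
Assume the Triangle Hypothesis, and let $\V$ be non-degenerate. Then no algorithm solves $\motifprob{\V}$ in time $\tilde O(m)$ on hypergraphs of rank at most $4$. In particular, the problem has no FPT-near-linear-time algorithm.
\end{theorem}

\begin{corollary}[Dichotomy]
Under the Triangle Hypothesis, $\motifprob{\V}$ has an FPT-near-linear-time algorithm exactly when $\V$ is degenerate. For each fixed $r\geq4$, the same criterion characterises near-linear time on hypergraphs of rank at most $r$.
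\end{corollary}

These statements are slightly stronger than those of~\cite{KR}, where the dependence on $r$ is an unspecified computable function and the lower bound also assumes the Hyperclique Hypothesis.

\subsection{Technical Overview}
\paragraph*{The earlier proof}
Krishnakumar and Roth expand $\motifs{\V}{G}$ in the homomorphism basis of Bressan et al.\ \cite{BBDRW}. Their upper bounds follow from hypertree decompositions and Yannakakis' algorithm~\cite{Yannakakis}. For the lower bound, they pass to a coloured problem, apply M\"obius inversion over a lattice of fractures, and find for each of the fourteen non-degenerate diagrams a cyclic hypergraph with a non-zero coefficient. They then isolate this term by Dedekind interpolation and invoke Brault-Baron's hardness theorem for cyclic queries~\cite{BB}. The proof below needs none of these tools and invokes no external result.

\paragraph*{Upper bounds}
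Once two edges $e_1,e_2$ are fixed, the diagram depends only on the intersection of the third edge with $e_1\cup e_2$ and on whether that edge has any further vertex. We count the edges with a given intersection by inclusion--exclusion. This is a standard device; see, for instance, Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK}. There are $m^2$ pairs to try, and at most $2^rm$ if $e_1\subseteq e_2$ is forced. Nested pairs are also enumerated, by a different method, in~\cite{PSCS}.

\paragraph*{Lower bounds}
Given a tripartite graph $F$, we compare two disjoint copies of $F$ with the bipartite double cover of $F$. Over any forest in $F$ these two covers are isomorphic. Hence, in the difference of their motif counts, everything cancels except for the triples lying over a triangle. A triangle lifts to two triangles in the first cover and to a hexagon in the second (Figure~\ref{fig:covers}). If we pick one lift of each side, the number of disjoint pairs among the three lifts is even in the first case and odd in the second. The diagram $\V$ prescribes this number, so only one cover can contribute. If $\V$ is non-degenerate, a padding read off from $\V$ ensures that this cover does contribute.

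\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \off in {0,2.6}{
  \begin{scope}[xshift=\off cm]
  \foreach \ang/\lab in {90/1,210/2,330/3}{
    \draw (\ang:1) -- (\ang+120:1);
    \fill (\ang:1) circle (2pt);
    \node at (\ang+60:0.8) {$\lab$};}
  \end{scope}}
\begin{scope}[xshift=7.5cm,yshift=0.2cm]
  \foreach \ang/\lab in {0/1,60/2,120/3,180/1,240/2,300/3}{
    \draw (\ang:1) -- (\ang+60:1);
    \fill (\ang:1) circle (2pt);
    \node at (\ang+30:1.15) {$\lab$};}
\end{scope}
\end{tikzpicture}
\caption{The two double covers of a triangle with sides $1,2,3$. Three edges with different labels form $0$ or $2$ disjoint pairs on the left, and $1$ or $3$ disjoint pairs on the right.}
\label{fig:covers}
\end{figure}

Two ingredients of this argument come from earlier work. First, the graphs in Figure~\ref{fig:covers} are the Cai--F\"urer--Immerman graphs~\cite{CFI} of a triangle, and our covers are their colour-preserving tensor products with $F$. Using such products to cancel unwanted terms in a counting reduction is an idea of Curticapean~\cite{Curticapean}, who applies it in the homomorphism basis. Second, our padded triangles are the hypergraphs $\Delta(j_1,j_2,j_3)$ and $\Gamma(j_1,j_2,j_3)$ of~\cite{KR}, and our split corners correspond to their fractures. What we add is to perform the cancellation on the motifs themselves, and to replace the case analysis by one padding rule and one parity argument.

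\subsection{Conclusion and Future Work}
For every non-degenerate diagram, two motif counts on hypergraphs of linear size and rank at most $4$ determine the number of triangles in a graph. We do not revisit the separate, partial classification in~\cite{KR} of motifs with more than three edges. It would be interesting to know whether Cai--F\"urer--Immerman graphs over larger base graphs yield an explicit hardness criterion in that setting.

\subsection{Organisation of the paper}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:covers} constructs the two covers and proves the cancellation, and Section~\ref{sec:triangle} determines the contribution of a triangle. Section~\ref{sec:main} gives the algorithms and completes the reduction.

\section{Preliminaries}\label{sec:prelims}
We write $[3]=\{1,2,3\}$ and abbreviate its non-empty subsets as $i$, $ij$, and $123$. For a statement $P$, the value $\mathbf 1[P]$ is $1$ if $P$ holds and $0$ otherwise.

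\subsection{Hypergraphs and Venn Diagrams}
A hypergraph $G$ is given by a finite set $E(G)$ of non-empty finite sets, its \emph{edges}; its vertices are the elements of the edges. Graphs are simple.

For sets $e_1,e_2,e_3$ and non-empty $J\subseteq[3]$, \emph{region} $J$ consists of the elements that lie in $e_i$ for all $i\in J$ and for no other $i$. Let $\venn(e_1,e_2,e_3)\in\{0,1\}^7$ be the vector whose entry at $J$ is $1$ if and only if region $J$ is non-empty.

\begin{definition}[Venn diagrams and motifs]
A \emph{Venn diagram} is a vector $\V$ that equals $\venn(e_1,e_2,e_3)$ for some three distinct non-empty sets. A \emph{$\V$-motif} of $G$ is a set of three edges of $G$ that has an ordering $e_1,e_2,e_3$ with $\venn(e_1,e_2,e_3)=\V$. The number of $\V$-motifs of $G$ is $\motifs{\V}{G}$.
\end{definition}

We do not require connectivity, so the $26$ diagrams of~\cite{LKS,KR} are all included.

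Suppose that $\venn(e_1,e_2,e_3)=\V$ and $\{i,j,k\}=[3]$. Since $e_i\setminus e_k$ is the union of regions $i$ and $ij$, we have $e_i\subseteq e_k$ if and only if $\V_i=\V_{ij}=0$. Thus $\V$ determines all containments among the three sets. In particular, every triple with diagram $\V$ consists of distinct sets, and degeneracy can be expressed as follows.

\begin{definition}[Degenerate Venn diagrams]
A Venn diagram $\V$ is \emph{degenerate} if it forces $e_i\subseteq e_k$ for some $i\neq k$. Equivalently, $\V$ is \emph{non-degenerate} if and only if
\begin{equation}\label{eq:nondeg}
\V_i=0\ \Longrightarrow\ \V_{ij}=\V_{ik}=1\qquad\text{whenever }\{i,j,k\}=[3].
\end{equation}
\end{definition}

\subsection{Parameterised and Fine-grained Complexity}
Our algorithms are deterministic and run on a random access machine, and $\tilde O$ suppresses polylogarithmic factors. A running time is \emph{FPT-near-linear} or \emph{FPT-near-quadratic} if it is at most $f(r)\cdot\tilde O(m)$ or $f(r)\cdot\tilde O(m^2)$, respectively, for a computable function $f$. The size $|G|$ of the input lies between $m$ and $O(rm)$, so using $|G|$ in place of $m$, as in~\cite{KR}, gives the same notions.

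\begin{conj}[Triangle Hypothesis; cf.\ \cite{AVW,KR}]
Triangles in graphs with $m$ edges cannot be detected in time $\tilde O(m)$.
\end{conj}

\section{Padded Double Covers of Tripartite Graphs}\label{sec:covers}
Fix a Venn diagram $\V$ and a tripartite graph $F$ with parts $P_{12},P_{13},P_{23}$. We give \emph{colour} $i$ to the edges between $P_{ij}$ and $P_{ik}$. Take four new vertices $z_1,z_2,z_3,z_{123}$ and define the \emph{padding} of colour $i$ as
\[Z_i:=\bigl\{z_J \bigm| J\in\{i,123\}\text{ and }\V_J=1\bigr\}.\]

\begin{definition}[The hypergraphs $G_0$ and $G_1$]
Let $s\in\Ztwo$. The \emph{$s$-lifts} of an edge $uv\in E(F)$ of colour $i$ are the two sets
\[\{(u,a),(v,b)\}\cup Z_i\qquad\text{with }a,b\in\Ztwo\text{ and }a+b=s.\]
We call $uv$ their \emph{projection}. The edges of $G_s$ are the $s$-lifts of all edges of $F$.
\end{definition}

Each $G_s$ has $2|E(F)|$ edges and rank at most $4$. For $A\subseteq E(F)$, let $N_s(A)$ be the number of $\V$-motifs of $G_s$ whose set of projections is exactly $A$. Then
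\begin{equation}\label{eq:sum}
\motifs{\V}{G_s}=\sum_{A\subseteq E(F),\ |A|\leq3}N_s(A).
\end{equation}

\begin{lemma}\label{lem:forest}
If $|A|\leq3$ and $A$ is not a triangle, then $N_0(A)=N_1(A)$.
\end{lemma}
\begin{proof}
The edges in $A$ form a forest, so there is a map $\chi\colon V(F)\to\Ztwo$ with $\chi(u)+\chi(v)=1$ for all $uv\in A$. Consider the permutation that sends $(v,a)$ to $(v,a+\chi(v))$ and fixes every $z_J$. It maps the two $0$-lifts of each edge in $A$ to the two $1$-lifts of that edge. Since permuting vertices preserves Venn diagrams, it is a bijection between the motifs counted by $N_0(A)$ and those counted by $N_1(A)$.
\end{proof}

\section{Lifts of a Triangle for Non-Degenerate Venn Diagrams}\label{sec:triangle}
Let $q$ be the number of zeros among $\V_{12},\V_{13},\V_{23}$. Subscripts of $N$ and $G$ are read modulo $2$.

\begin{lemma}\label{lem:triangle}
Let $\V$ be non-degenerate. There is an integer $c_\V\geq1$, depending only on $\V$, such that every triangle $A$ of $F$ satisfies $N_{q+1}(A)=0$ and $N_q(A)=c_\V$.
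\end{lemma}
\begin{proof}
The triangle has one corner $v_{ij}$ in each part $P_{ij}$. The triples of edges of $G_s$ that project onto $A$ consist of one lift of each side, that is, of sets
\[e_i=\{(v_{ij},a_{i,j}),\,(v_{ik},a_{i,k})\}\cup Z_i\qquad(\{i,j,k\}=[3]),\]
where the six bits $a_{i,j}\in\Ztwo$, one for each ordered pair $i\neq j$, satisfy
\begin{equation}\label{eq:sides}
a_{1,2}+a_{1,3}=a_{2,1}+a_{2,3}=a_{3,1}+a_{3,2}=s.
\end{equation}
Up to the names of the corners, this description is the same for all triangles. Hence $c_\V:=N_q(A)$ depends only on $\V$.

Call the corner $v_{ij}$ \emph{split} if $a_{i,j}\neq a_{j,i}$. The regions of $(e_1,e_2,e_3)$ are filled as follows, and by nothing else:
\begin{itemize}
\item an unsplit corner $v_{ij}$ puts one vertex into region $ij$;
\item a split corner $v_{ij}$ puts one vertex into region $i$ and one into region $j$;
\item for $J\in\{1,2,3,123\}$ with $\V_J=1$, the padding puts $z_J$ into region $J$.
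\end{itemize}

\emph{Proof that $N_{q+1}(A)=0$.} The number of split corners equals the number of empty regions among $12,13,23$. This number does not change when the three edges are reordered, so it equals $q$ for every $\V$-motif. Modulo $2$, the number of split corners is also the sum of all six bits, which is $3s=s$ by~\eqref{eq:sides}. Thus a $\V$-motif can occur only if $s\equiv q\pmod 2$.

\emph{Proof that $N_q(A)\geq1$.} Let $s\equiv q\pmod 2$. We want to split exactly the corners with $\V_{ij}=0$, which is expressed by the three equations $a_{i,j}+a_{j,i}=1+\V_{ij}$ over $\Ztwo$. Together with~\eqref{eq:sides}, they prescribe the sums of consecutive bits in the cyclic sequence
\[a_{1,2},\ a_{2,1},\ a_{2,3},\ a_{3,2},\ a_{3,1},\ a_{1,3}.\]
The six prescribed sums add up to $q+3s=0$ in $\Ztwo$, so setting $a_{1,2}=0$ and propagating around the cycle gives a solution.

For this solution, $\venn(e_1,e_2,e_3)$ agrees with $\V$ at $12$, $13$, $23$, and $123$. If $\V_i=1$, then region $i$ contains $z_i$. If $\V_i=0$, then by~\eqref{eq:nondeg} neither $v_{ij}$ nor $v_{ik}$ is split, so region $i$ is empty. Therefore $\venn(e_1,e_2,e_3)=\V$.
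\end{proof}

Substituting Lemmas~\ref{lem:forest} and~\ref{lem:triangle} into~\eqref{eq:sum} gives the following identity, where $t(F)$ is the number of triangles of $F$.

\begin{corollary}\label{cor:identity}
If $\V$ is non-degenerate, then
\[\motifs{\V}{G_q}-\motifs{\V}{G_{q+1}}=c_\V\cdot t(F).\]
\end{corollary}

\section{Proof of the Main Result}\label{sec:main}
\subsection*{Upper bounds}
Let $G$ be a hypergraph of rank $r$ with edge set $E$, and let $m=|E|$.

\begin{lemma}\label{lem:third}
After preprocessing in time $2^{O(r)}\cdot\tilde O(m)$, we can compute for any given $e_1,e_2\in E$ the number
\[C(e_1,e_2):=\#\{e\in E\mid\venn(e_1,e_2,e)=\V\}\]
in time $2^{O(r)}\cdot\mathrm{polylog}(m)$.
\end{lemma}
\begin{proof}
For a vertex set $S$, let $d(S)$ be the number of edges containing $S$. We find all non-zero values of $d$ by running through the at most $2^r$ subsets of each edge. We store these values, and the set $E$, in balanced search trees whose keys are sorted lists of vertices.

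Given $e_1$ and $e_2$, put $U=e_1\cup e_2$. For $T\subseteq U$, the number of edges $e$ with $e\cap U=T$ is, by inclusion--exclusion,
\[n(T)=\sum_{T\subseteq S\subseteq U}(-1)^{|S\setminus T|}\,d(S).\]
For such an edge $e$, region $3$ of $(e_1,e_2,e)$ is $e\setminus T$, and the other six regions are determined by $e_1$, $e_2$, and $T$. So either $e=T$, or $e$ gives the same diagram as $T\cup\{\ast\}$, where $\ast$ is a new vertex. Consequently,
\[C(e_1,e_2)=\sum_{\substack{T\subseteq U\\ \venn(e_1,e_2,T)=\V}}\mathbf 1[T\in E]\ +\sum_{\substack{T\subseteq U\\ \venn(e_1,e_2,T\cup\{\ast\})=\V}}\bigl(n(T)-\mathbf 1[T\in E]\bigr).\]
There are $3^{|U|}\leq9^r$ pairs $T\subseteq S\subseteq U$, and all numbers involved have $O(r+\log m)$ bits. This gives the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $g\geq 1$ be the number of permutations $\pi$ of $[3]$ with $\V_{\pi(J)}=\V_J$ for all $J$. Every ordered triple of edges with diagram $\V$ consists of distinct edges, and every $\V$-motif has exactly $g$ orderings with diagram $\V$. Hence
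\[\motifs{\V}{G}=\frac1g\sum_{(e_1,e_2)\in E^2}C(e_1,e_2),\]
and Lemma~\ref{lem:third} evaluates this sum in time $2^{O(r)}\cdot\tilde O(m^2)$.

If $\V$ is degenerate, we renumber the three sets so that $\V$ forces $e_1\subseteq e_2$; this does not change the motifs. Now only pairs with $e_1\subseteq e_2$ contribute. There are at most $2^rm$ of them, and we list them by testing every subset of every edge $e_2$ for membership in $E$. The total time is then $2^{O(r)}\cdot\tilde O(m)$.
\end{proof}

\subsection*{Lower bounds}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $X$ be a graph with $m$ edges and no isolated vertices. Let $P_{12},P_{13},P_{23}$ be three copies of $V(X)$, and form $F$ by joining a copy of $u$ to a copy of $v$ whenever $uv\in E(X)$ and the two copies lie in different parts. Then $F$ has $6m$ edges and $t(F)=6\,t(X)$.

The hypergraphs $G_0$ and $G_1$ obtained from $F$ have $12m$ edges each and rank at most $4$, and they can be built in time $\tilde O(m)$. By Corollary~\ref{cor:identity},
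\[\motifs{\V}{G_q}-\motifs{\V}{G_{q+1}}=6c_\V\cdot t(X),\]
so $X$ contains a triangle if and only if the two motif counts differ. A near-linear-time algorithm for $\motifprob{\V}$ on rank at most $4$ would therefore detect triangles in time $\tilde O(m)$, contradicting the Triangle Hypothesis. Finally, any FPT-near-linear-time algorithm runs in near-linear time on rank at most $4$.
\end{proof}

\end{document}
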